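\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setlist[enumerate]{label={\normalfont(\roman*)}, itemsep=0em}
\usepackage[margin=3cm]{geometry}
\usepackage{indentfirst}
\usepackage{titlesec}
\titleformat{\section}[block]{\Large\bfseries\filcenter}{\thesection}{1em}{}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[thm]{Question}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\J}{\mathrm{J}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\e}{\varepsilon}
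\newcommand{\p}{\partial}

\begin{document}

\title{\textbf{A short proof of generic non-solvability\\
of the Dirichlet problem for the Jacobian equation}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Guerra, Koch and Lindberg showed that, for a Baire-generic density $f\geq c>0$ in $L^p$, or in $L\log L$ if $p=1$, the equation $\det \D u=f$ has no solution with identity boundary values in any space $W^{1,q}$ with $q\geq n$ and $q>p$. We deduce their theorem from a pointwise inequality, whose two terms are controlled by Hardy's inequality and by a change of variables. The proof works in every bounded Lipschitz domain and gives an explicit datum with no such solution.
\end{abstract}

\section{Introduction}

Let $n\geq 2$ and let $\Omega\subset\R^n$ be a bounded Lipschitz domain. This note concerns the Dirichlet problem
\begin{equation}
\label{eq:jac}
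\begin{cases}
\det \D u=f & \text{a.e.\ in } \Omega,\\
u=\id & \text{on } \p\Omega,
\end{cases}
\end{equation}
where $u$ is a Sobolev map, the boundary values are understood as traces, and
\begin{equation}
\label{eq:data}
\int_\Omega f\dd x=|\Omega|,\qquad f\geq c>0\quad\text{a.e.\ in }\Omega.
\end{equation}

For smooth domains and H\"older continuous data, classical solutions are provided by the work of \textsc{Moser} \cite{Moser} and \textsc{Dacorogna}--\textsc{Moser} \cite{DM}. Here the data are unbounded and belong to
\begin{align*}
X_p&\equiv\{f\in L^p(\Omega): \eqref{eq:data}\text{ holds}\},\qquad 1<p<\infty,\\
X_1&\equiv\{f\in L\log L(\Omega): \eqref{eq:data}\text{ holds}\}.
\end{align*}
Each $X_p$ is a closed convex subset of a Banach space, and hence a complete metric space. The choice of $L\log L$ at the endpoint reflects the higher integrability of non-negative Jacobians, discovered by \textsc{M\"uller} \cite{Muller}. The homogeneity of the determinant suggests the next question, posed by \textsc{Ye} \cite[Question 3]{Ye} for $p>1$ and by \textsc{Hogan}--\textsc{Li}--\textsc{McIntosh}--\textsc{Zhang} \cite[page 206]{HLMZ} for $p=1$.

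\begin{question}\label{qu:main}
Is \eqref{eq:jac} solvable in $W^{1,np}(\Omega,\R^n)$ for every $f\in X_p$?
\end{question}

\textsc{Guerra}--\textsc{Koch}--\textsc{Lindberg} \cite{GKL} answered Question \ref{qu:main} in the negative, by proving the first assertion of the theorem below for smooth, uniformly convex domains. Our purpose is to give a simpler proof. The extension to Lipschitz domains and the explicit example require no extra work. Throughout, we write
$$\delta(y)\equiv\operatorname{dist}(y,\p\Omega),\qquad y\in\R^n.$$

\begin{mainthm}
Let $0<c<1$ and $1\leq p<\infty$. The data for which \eqref{eq:jac} is solvable in
$$\bigcup_{q\geq n,\ q>p}W^{1,q}(\Omega,\R^n)$$
form a meagre subset of $X_p$. This subset does not contain the element of $X_p$ given by
\begin{equation}
\label{eq:fstar}
f_*\equiv c+\frac{a}{\delta^{1/p}\,(1+|\log\delta|)^{3}},
\end{equation}
where the constant $a>0$ is fixed by $\int_\Omega f_*\dd x=|\Omega|$. In particular, for $f=f_*$ there is no solution in $W^{1,np}(\Omega,\R^n)$.
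\end{mainthm}

Let us outline the argument. Suppose that $u\in W^{1,q}$ is a solution and that $1/q<\beta<1$. For a suitable $\alpha<1$ one has the elementary inequality
\begin{equation}
\label{eq:key}
\frac{1}{\delta}\leq\left(\frac{\delta\circ u}{\delta}\right)^{q}+\frac{\det\D u}{(\delta\circ u)^{\alpha}}
\qquad\text{on the set }\{\det \D u>\delta^{-\beta}\}.
\end{equation}
The first term on the right is integrable by Hardy's inequality, and the second by the change of variables $y=u(x)$. Since $1/\delta$ is not integrable, $f$ cannot exceed $\delta^{-\beta}$ throughout a neighbourhood of the boundary. Taking $\beta<1/p$, this rules out $f_*$, and with it every datum of the form $(1-\e)f+\e f_*$. Genericity then follows from Fatou's lemma.

The geometric idea behind \eqref{eq:key} is taken from \cite[Proposition 4.2]{GKL}: a thin boundary layer with a large Jacobian has no room to stay close to $\p\Omega$, so it must be stretched in the normal direction. In \cite{GKL} this idea is used on a ball, to compare the energy of an arbitrary solution with that of a radial stretching (for the latter, see also \cite[Theorem 6]{Ye}) along a specially built sequence of perturbed data. The comparison relies on the continuity and the Lusin (N) property of mappings of finite distortion \cite{VG}. The category argument then uses weak compactness and the weak continuity of the Jacobian, and other domains are reached through a diffeomorphism onto the ball with constant Jacobian. None of these steps is needed here, because \eqref{eq:key} yields a necessary condition for solvability which involves only the datum and is monotone in it. The two classical facts that we do use are proved in Section \ref{sec:background}.

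We close the introduction with some neighbouring results. For $p=\infty$, \textsc{Burago}--\textsc{Kleiner} \cite{BK} and \textsc{McMullen} \cite{McMullen} found densities, bounded above and away from zero, which are not Jacobians of bi-Lipschitz maps. For $1<q<n$, pointwise solutions in $W^{1,q}$ always exist, by a theorem of \textsc{Koumatos}--\textsc{Rindler}--\textsc{Wiedemann} \cite{KRW}. In a recent preprint on the question of \textsc{Coifman}--\textsc{Lions}--\textsc{Meyer}--\textsc{Semmes} \cite{CLMS}, \textsc{Suragan} \cite{Suragan} shows that a generic function in $L^p(\R^n)$ is not even locally the Jacobian of a $W^{1,n}$ map. That construction uses oscillating data of both signs and exploits the region where they nearly vanish; its conclusions do not cover the spaces $X_p$.

\section{Notation and classical tools}\label{sec:background}

We abbreviate $\J u\equiv\det\D u$, and $|E|$ is the Lebesgue measure of $E$. The notation $A\approx B$ means that $A/B$ lies between two positive constants. The Orlicz space $L\log L(\Omega)$ consists of the measurable $f$ for which $|f|\log(e+|f|)$ is integrable. It may be given any of its usual equivalent norms, and it embeds continuously in $L^1(\Omega)$.

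\subsection{The distance to the boundary}

Part \ref{it:hardy} of the next lemma is Hardy's inequality, which for Lipschitz domains goes back to \textsc{Ne\v{c}as} \cite{Necas}.

\begin{lemma}\label{lemma:distance}
The function $\delta$ has the following properties.
\begin{enumerate}
\item\label{it:layer} If $\phi\colon(0,\infty)\to(0,\infty)$ is continuous, and decreasing near $0$, then $\phi\circ\delta\in L^1(\Omega)$ if and only if $\int_0^1\phi(t)\dd t<\infty$.
\item\label{it:hardy} If $1<q<\infty$ and $w\in W^{1,q}_0(\Omega)$, then $\|w/\delta\|_{L^q(\Omega)}\leq C(\Omega,q)\|w\|_{W^{1,q}(\Omega)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Cover $\p\Omega$ by finitely many small open sets $U$ in each of which, after a rotation, $\Omega$ is given by $x_n>\psi(x')$ with $\psi$ Lipschitz, and $\delta(x)\approx x_n-\psi(x')$ in $\Omega\cap U$. By Fubini's theorem, $|\{x\in\Omega:\delta(x)<t\}|\approx t$ for small $t$, and \ref{it:layer} follows from the layer-cake formula.

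For \ref{it:hardy}, by density and a partition of unity we may assume that $w\in C_c^\infty(\Omega\cap U)$. The function $v(t)\equiv w(x',\psi(x')+t)$ satisfies $v(t)/t=\int_0^1v'(st)\dd s$, so Minkowski's inequality gives
$$\|v/t\|_{L^q(0,\infty)}\leq\|v'\|_{L^q(0,\infty)}\int_0^1s^{-1/q}\dd s.$$
It remains to take $q$-th powers and integrate in $x'$.
\end{proof}

\subsection{Change of variables}

We need the change of variables formula only for continuous integrands. In this form it follows from Stokes' theorem by a standard argument, compare \textsc{Lax} \cite{Lax}, and requires no pointwise information about $u$.

\begin{lemma}\label{lemma:cov}
If $u\in\id+W_0^{1,n}(\Omega,\R^n)$ and $g\colon\R^n\to\R$ is bounded and continuous, then
$$\int_\Omega (g\circ u)\,\J u\dd x=\int_\Omega g\dd x.$$
\end{lemma}

\begin{proof}
Suppose first that $u\in\id+C_c^\infty(\Omega,\R^n)$. If $g$ is smooth, write $g\dd x_1\wedge\dots\wedge\mathrm{d}x_n=\mathrm{d}\omega$ on $\R^n$. The form $u^*\omega-\omega$ has compact support in $\Omega$, so $\int_\Omega\mathrm{d}(u^*\omega-\omega)=0$, which is the claim. Locally uniform approximation extends it to continuous $g$.

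In general, choose $u_j\in\id+C_c^\infty(\Omega,\R^n)$ converging to $u$ in $W^{1,n}$ and a.e. Then $\J u_j\to\J u$ in $L^1$, while $g\circ u_j\to g\circ u$ boundedly and a.e., so the identity passes to the limit.
\end{proof}

\section{Growth of the Jacobian near the boundary}\label{sec:growth}

For $\beta>0$ and a measurable function $f$ on $\Omega$, let
$$I_\beta(f)\equiv\int_{\{x\in\Omega\,:\,f(x)>\delta(x)^{-\beta}\}}\frac{\mathrm{d}x}{\delta(x)}\in[0,\infty].$$
Our necessary condition for solvability reads as follows.

\begin{prop}\label{prop:growth}
Let $n\leq q<\infty$ and $1/q<\beta<1$. If $u\in\id+W_0^{1,q}(\Omega,\R^n)$ and $\J u\geq0$ a.e., then $I_\beta(\J u)<\infty$.
\end{prop}

\begin{proof}
Since $\delta\circ u\leq\delta+|u-\id|$, Hardy's inequality gives
\begin{equation}
\label{eq:first}
\int_\Omega\left(\frac{\delta\circ u}{\delta}\right)^q\dd x<\infty.
\end{equation}
Set $\alpha\equiv\frac{1-\beta}{1-1/q}\in(0,1)$. Apply Lemma \ref{lemma:cov} to $g=\min\{\delta^{-\alpha},k\}$ and let $k\to\infty$. By monotone convergence and Lemma \ref{lemma:distance}\ref{it:layer},
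\begin{equation}
\label{eq:second}
\int_\Omega(\delta\circ u)^{-\alpha}\,\J u\dd x=\int_\Omega\delta^{-\alpha}\dd x<\infty,
\end{equation}
with the usual conventions $0^{-\alpha}=\infty$ and $\infty\cdot 0=0$.

Now consider a point at which $\J u>\delta^{-\beta}$. If $\delta\circ u\geq\delta^{1-1/q}$ there, then the integrand in \eqref{eq:first} is at least $1/\delta$. Otherwise,
$$(\delta\circ u)^{-\alpha}\,\J u\geq\delta^{-\alpha(1-1/q)}\,\delta^{-\beta}=1/\delta.$$
This proves \eqref{eq:key}, and integrating it gives $I_\beta(\J u)<\infty$.
\end{proof}

\section{Generic non-solvability}\label{sec:proof}

\begin{proof}[Proof of the Main Theorem]
We first check that $f_*\in X_p$. Let $h\equiv\delta^{-1/p}(1+|\log\delta|)^{-3}$. Both $h^p$ and, when $p=1$, $h\log(e+h)$ are at most $2\delta^{-1}(1+|\log\delta|)^{-2}$, which is integrable by Lemma \ref{lemma:distance}\ref{it:layer}. Hence $f_*=c+ah\in X_p$, with $a=(1-c)|\Omega|/\int_\Omega h\dd x>0$.

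For rational $\beta\in(0,1/p)$ and $k\in\N$, define
$$Y_{\beta,k}\equiv\{f\in X_p:I_\beta(f)\leq k\}.$$
Suppose that $f\in X_p$ admits a solution in $W^{1,q}$, where $q\geq n$ and $q>p$; as $\Omega$ is bounded, we may take $q<\infty$. Proposition \ref{prop:growth}, with a rational $\beta\in(1/q,1/p)$, shows that $f$ lies in one of the countably many sets $Y_{\beta,k}$. It therefore suffices to prove that each of them is closed, has empty interior in $X_p$ and omits $f_*$.

Let $f_j\in Y_{\beta,k}$ converge to $f$ in $X_p$ and, after passing to a subsequence, a.e. At almost every point where $f>\delta^{-\beta}$ we have $f_j>\delta^{-\beta}$ for all large $j$. By Fatou's lemma $I_\beta(f)\leq k$, so $Y_{\beta,k}$ is closed.

Finally, given $f\in X_p$ and $0<\e\leq1$, let
$$f_\e\equiv(1-\e)f+\e f_*\in X_p.$$
Since $\beta<1/p$, there is $t>0$ such that $f_\e\geq\e ah>\delta^{-\beta}$ a.e.\ in $\Omega\cap\{\delta<t\}$. By Lemma \ref{lemma:distance}\ref{it:layer}, $1/\delta$ is not integrable over this set, so $f_\e\notin Y_{\beta,k}$. Letting $\e\to0$ shows that $f$ is not an interior point of $Y_{\beta,k}$, and taking $\e=1$ shows that $f_*\notin Y_{\beta,k}$.
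\end{proof}

We end with two remarks on the scope of the argument.

\begin{remark}
The threshold $1/q$ in Proposition \ref{prop:growth} cannot be lowered. If $\Omega$ is the unit ball and $\beta<\gamma<1/q$, the radial stretching $u(x)=\big(1-(1-|x|)^{1-\gamma}\big)\frac{x}{|x|}$ belongs to $\id+W_0^{1,q}(\Omega,\R^n)$ and has $\J u\approx\delta^{-\gamma}$, so $I_\beta(\J u)=\infty$. Moreover, the proposition does not decide the case $q=p\geq n$, raised in \cite[Question 1.2]{GKL}: for $f\in X_p$ and $\beta>1/p$ one always has $I_\beta(f)\leq\int_\Omega f^{1/\beta}\dd x<\infty$.
\end{remark}

\begin{remark}
It is observed in \cite{GKL} that one may require only that the trace of $u$ take values in $\p\Omega$, and then allow data with any fixed mean $m\in\N$. For smooth convex $\Omega$, our proof covers this variant as follows. The function $\delta\circ u$ has zero trace, so \eqref{eq:first} still holds.

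For \eqref{eq:second}, let $\mu$ be the push-forward of the finite measure $\J u\dd x$ under $u$. If $\varphi\in C_c^\infty(\R^n\setminus\p\Omega)$, then $(\p_i\varphi\circ u)\,\J u$ is the Jacobian of the map obtained from $u$ by replacing $u_i$ with $\varphi\circ u\in W_0^{1,n}(\Omega)$, so its integral vanishes. Thus $\mu$ has constant density in $\Omega$ and in $\R^n\setminus\overline\Omega$, and the second constant is zero because $\mu$ is finite. Also $\mu(\p\Omega)=0$: if $\sigma$ is a smooth Lipschitz defining function of $\Omega$, then $\D u^{T}(\nabla\sigma\circ u)=\nabla(\sigma\circ u)=0$ a.e.\ on $\{\sigma\circ u=0\}$, which forces $\J u=0$ a.e.\ on that set. Hence $\mu$ is $m$ times Lebesgue measure on $\Omega$, and \eqref{eq:second} holds with a factor $m$. The rest of the proof is unchanged, with $m-c$ in place of $1-c$ in the constant $a$.
\end{remark}

{\footnotesize
\begin{thebibliography}{99}

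\bibitem{BK}
{\sc Burago, D., and Kleiner, B.}
\newblock Separated nets in Euclidean space and Jacobians of biLipschitz maps.
\newblock {\em Geom. Funct. Anal. 8}, 2 (1998), 273--282.

\bibitem{CLMS}
{\sc Coifman, R.~R., Lions, P.-L., Meyer, Y., and Semmes, S.}
\newblock Compensated compactness and Hardy spaces.
\newblock {\em J. Math. Pures Appl. (9) 72} (1993), 247--286.

\bibitem{DM}
{\sc Dacorogna, B., and Moser, J.}
\newblock On a partial differential equation involving the Jacobian determinant.
\newblock {\em Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 7}, 1 (1990), 1--26.

\bibitem{GKL}
{\sc Guerra, A., Koch, L., and Lindberg, S.}
\newblock The Dirichlet problem for the Jacobian equation in critical and supercritical Sobolev spaces.
\newblock {\em Calc. Var. Partial Differential Equations 60} (2021). Statement numbers refer to arXiv:2009.03621.

\bibitem{HLMZ}
{\sc Hogan, J., Li, C., McIntosh, A., and Zhang, K.}
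\newblock Global higher integrability of Jacobians on bounded domains.
\newblock {\em Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 17}, 2 (2000), 193--217.

\bibitem{KRW}
{\sc Koumatos, K., Rindler, F., and Wiedemann, E.}
\newblock Differential inclusions and Young measures involving prescribed Jacobians.
\newblock {\em SIAM J. Math. Anal. 47}, 2 (2015), 1169--1195.

\bibitem{Lax}
{\sc Lax, P.~D.}
\newblock Change of variables in multiple integrals.
\newblock {\em Amer. Math. Monthly 106}, 6 (1999), 497--501.

\bibitem{McMullen}
{\sc McMullen, C.~T.}
\newblock Lipschitz maps and nets in Euclidean space.
\newblock {\em Geom. Funct. Anal. 8}, 2 (1998), 304--314.

\bibitem{Moser}
{\sc Moser, J.}
\newblock On the volume elements on a manifold.
\newblock {\em Trans. Amer. Math. Soc. 120}, 2 (1965), 286--294.

\bibitem{Muller}
{\sc M\"uller, S.}
\newblock Higher integrability of determinants and weak convergence in $L^1$.
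\newblock {\em J. Reine Angew. Math. 412} (1990), 20--34.

\bibitem{Necas}
{\sc Ne\v{c}as, J.}
\newblock Sur une m\'ethode pour r\'esoudre les \'equations aux d\'eriv\'ees partielles du type elliptique, voisine de la variationnelle.
\newblock {\em Ann. Scuola Norm. Sup. Pisa (3) 16} (1962), 305--326.

\bibitem{Suragan}
{\sc Suragan, D.}
\newblock Hardy space functions that are not Jacobians.
\newblock {\em arXiv:2612.11999} (2026).

\bibitem{VG}
{\sc Vodop'yanov, S.~K., and Gol'dshtein, V.~M.}
\newblock Quasiconformal mappings and spaces of functions with generalized first derivatives.
\newblock {\em Siberian Math. J. 17}, 3 (1976), 399--411.

\bibitem{Ye}
{\sc Ye, D.}
\newblock Prescribing the Jacobian determinant in Sobolev spaces.
\newblock {\em Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 11}, 3 (1994), 275--296.

\end{thebibliography}
}

\end{document}
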